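\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ord}{\operatorname{ord}}


\begin{document}
\title{\bf Sagbi Degenerations of Cox-Nagata Rings\\ on Rational Normal Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sturmfels and Xu degenerated the Cox-Nagata ring of $d+2$ suitably chosen
points in $\PP^{d-1}$ to a toric algebra. We obtain a sagbi degeneration for
every configuration of any number of points on a rational normal curve.
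It comes from a term order, and its limit is the semigroup algebra of an
explicit polyhedral cone. For $d+2$ points over a valued field, we show that
the minimal generators form a sagbi basis in some linear coordinates if and
only if the tree of the configuration has no vertex of valence five or more.
The resulting toric ideals are indexed by planar pairs of trees and have
quadratic Gr\"obner bases. We also correct a statement of Sturmfels and Xu:
in their coordinates, a phylogenetic ideal is realized only if its tree is a
caterpillar.
\end{abstract}

\section{Linear forms on a rational normal curve}

Let $K$ be a field of characteristic zero, write
$\partial_a=\partial/\partial w_a$, and let $\ell_1,\ldots,\ell_n$ be linear
forms that span $K\partial_1+\cdots+K\partial_d$. For $r\in\N$ and $u\in\N^n$ put
$$ I^\perp_{(r,u)} \,=\, \bigl\{\, g\in K[w_1,\ldots,w_d]_r \,:\,
\ell_i^{u_i+1}g=0 \ \hbox{ for } i=1,\ldots,n \,\bigr\}, $$
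and let $\psi(r,u)$ be the dimension of this space. If $G\subset K^n$ is the
space of linear relations among the $\ell_i$, then the {\em Cox-Nagata ring} is
\begin{equation}\label{ring}
R^G \,\,=\,\, \bigoplus_{r,u}\, x^u\cdot I^\perp_{(r,u)}
\,\,\subset\,\, K[x_1,\ldots,x_n,w_1,\ldots,w_d].
\end{equation}
It is isomorphic to the invariant ring of Nagata's action of $G$ and, for
$d\geq 3$, to the Cox ring of the blow-up of $\PP^{d-1}$ at the points
$\ell_i$; see \cite[\S 2]{SX}.

This paper concerns points on a rational normal curve. That is, we take
\begin{equation}\label{curve}
\ell_i=\ell(\theta_i), \qquad \hbox{where} \quad
\ell(s)\,=\,\partial_1+s\,\partial_2+\cdots+s^{d-1}\partial_d ,
\end{equation}
and $\theta_1,\ldots,\theta_n\in K$ are distinct. Up to scaling and a choice of
coordinates, any $d+2$ points in linearly general position have this form.
We abbreviate $[n]=\{1,\ldots,n\}$ and $u_U=\sum_{i\in U}u_i$ for
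$U\subseteq[n]$. Here is a special case of our first theorem.

\begin{example} ($d=3$)
For any number of points on a smooth conic, $\psi(r,u)$ counts the vectors
$c\in\N^3$ with $c_1+c_2+c_3=r$ that satisfy
$$ \begin{array}{rcll}
c_1 &\leq& u_i & \hbox{for all } i,\\
(|U|-1)(c_1+c_2)+c_1 &\leq& u_U & \hbox{whenever } |U|\geq 2,\\
(|U|-3)(c_2+c_3)+2r-c_3 &\leq& u_U & \hbox{whenever } |U|\geq 3.
\end{array} $$
For $n=5$ and $(r,u)=(3,2,2,2,2,2)$ the solutions are $003$, $012$, $102$,
$111$ and $201$. They index the five coordinates of a quartic del Pezzo
surface in $\PP^4$. \qed
\end{example}

Sturmfels and Xu \cite{SX} constructed sagbi degenerations of $R^G$ in two
situations: for del Pezzo surfaces, and for $n=d+2$. In both, the points are
chosen in a special way over $\Q(t)$. Belotti and Panizzut \cite{BP} extended
the computation to seven points in $\PP^3$, and the preprint \cite{Cl} studies
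Mukai's finitely generated blow-ups by cluster methods. For $n=d+2$, further
degenerations attached to trivalent trees were given by Sturmfels and Velasco
\cite{SV} and by Manon \cite{Man}. Our aim is to strengthen the theorem for
$n=d+2$, which is \cite[Theorem 7.10]{SX}. We have nothing new to say about
del Pezzo surfaces of degree at most three.

In Section 2 we remove both the restriction on $n$ and the special choice of
points. For all $n\geq d$ and every configuration (\ref{curve}),
Theorem \ref{lex} identifies the lexicographic initial algebra of $R^G$ with
the algebra of an explicit cone. This gives a finite sagbi basis in the
classical sense, and an Ehrhart-type formula for $\psi$. That sagbi basis is
usually larger than the set of minimal generators.

The remaining sections ask when the minimal generators suffice, for $n=d+2$.
Section 3 shows that \cite[Theorem 7.10]{SX} holds as stated only for
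caterpillar trees, and it introduces the coordinates needed for other trees.
In Section 4 we attach a monomial algebra to each pair of trivalent trees,
and we prove that it is a flat limit of $R^G$ exactly when the pair is planar.
Section 5 determines all configurations whose minimal generators are a sagbi
basis in some linear coordinates.

\section{The lexicographic initial algebra}

Throughout this section the linear forms are those in (\ref{curve}). We use the
lexicographic term order with $w_d>\cdots>w_1$. The order on the $x_i$ is
irrelevant, by (\ref{ring}). For a vector $c=(c_1,\ldots,c_d)$ we set $c_0=0$ and
$$ \lambda_c(a,N) \,\,=\,\, (N-a)(c_{a-1}+c_a)\,+\,c_a\,+\,2(c_1+\cdots+c_{a-1}). $$
Let $\Gamma_{d,n}$ be the cone of all $(u,c)\in\R^n_{\geq0}\times\R^d_{\geq 0}$
such that
\begin{equation}\label{cone}
\lambda_c(a,|U|)\,\leq\, u_U \qquad
\hbox{for all $\,1\leq a\leq d\,$ and all $\,U\subseteq[n]\,$ with $\,|U|\geq a$.}
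\end{equation}

\begin{thm}\label{lex}
For all $n\geq d$ and all distinct $\theta_1,\ldots,\theta_n\in K$, the initial
algebra $\ini(R^G)$ is spanned by the monomials $x^uw^c$, where $(u,c)$ runs
over the lattice points of $\Gamma_{d,n}$.
\end{thm}

For $d=n$ and fixed $u$, the inequalities (\ref{cone}) are those by which Chari
and Venkatesh \cite{CV} index a basis of a fusion product of
$\mathfrak{sl}_2$-modules. Lemma \ref{count} below follows their recursion.
What we add is that the inequalities hold for lexicographic leading
monomials, which allows us to pass to all $d\leq n$. The count of zeros along
diagonals in the next proof goes back to Feigin and Stoyanovsky \cite{FS}.

\begin{lem}\label{ineq}
If $g\in I^\perp_{(r,u)}$ has leading monomial $w^c$, then $(u,c)\in\Gamma_{d,n}$.
\end{lem}

\begin{proof}
Fix $a$ and $U$ with $|U|\geq a$, and let
$h=\partial_{a+1}^{c_{a+1}}\cdots\partial_d^{c_d}g$. Since the order is
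lexicographic, $h$ involves only $w_1,\ldots,w_a$, and its leading monomial is
$w_1^{c_1}\cdots w_a^{c_a}$. It has degree $e=c_1+\cdots+c_a$. It is
annihilated by $\partial_a^{c_a+1}$ and by each $\ell_i^{u_i+1}$.

Regard $s$ as a variable. A term of $\ell(s)^k$ that does not annihilate $h$
involves only $\partial_1,\ldots,\partial_a$, with at most $c_a$ factors
$\partial_a$. Therefore
\begin{equation}\label{degbound}
\deg_s\bigl(\ell(s)^k h\bigr)\,\leq\,(a-2)k+c_a .
\end{equation}
For $k=c_{a-1}+c_a$, the coefficient of $s^{(a-2)k+c_a}$ equals
$\binom{k}{c_a}\partial_{a-1}^{c_{a-1}}\partial_a^{c_a}h\neq 0$. Hence the
largest integer $m$ with $\ell(s)^mh\neq0$ satisfies $m\geq c_{a-1}+c_a$.

The values of $\ell$ span all linear forms, so the polynomial
$$ F \,=\, \ell(s)^m\,\ell(s_1)\cdots\ell(s_{e-m})\,h
\,\,\in\,\,K[s,s_1,\ldots,s_{e-m}] $$
is nonzero. We have $\ell(s)^{m+1}h=0$, and differentiating in $s$ gives
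$\ell(s)^m\ell'(s)h=0$. Thus $(s-s_j)^2$ divides $F$ for every $j$. Next,
$\ell(s)\equiv\ell_i$ modulo $s-\theta_i$, and $\ell_i^{u_i+1}h=0$. By the
binomial theorem, $(s-\theta_i)^{m-u_i}$ divides $F$ whenever $m>u_i$.
These factors are pairwise coprime, so (\ref{degbound}) yields
$$ 2(e-m)+\sum_{i\in U}(m-u_i)\,\,\leq\,\,(a-2)m+c_a . $$
This reads $(|U|-a)m+2e-c_a\leq u_U$. As $|U|\geq a$ and $m\geq c_{a-1}+c_a$,
the left side is at least $\lambda_c(a,|U|)$.
\end{proof}

\begin{lem}\label{count}
For $u\in\N^n$, the set $C(u)=\{c\in\N^n:(u,c)\in\Gamma_{n,n}\}$ has at most
$\prod_{i=1}^n(u_i+1)$ elements.
\end{lem}

\begin{proof}
We may assume $u_1\leq\cdots\leq u_n$. Let $\sigma_N(u)$ be the sum of the $N$
smallest entries of $u$. Then $C(u)$ is defined by
$\lambda_c(a,N)\leq\sigma_N(u)$ for $1\leq a\leq N\leq n$. In particular
$c_1\leq u_1$, which settles $n=1$. We use induction on $n$ and, for fixed
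$n\geq 2$, on the smallest entry $u_1$. Put
$$ u^+=(u_1-1,\,u_2+1,\,u_3,\ldots,u_n), \qquad u^-=(u_2-u_1,\,u_3,\ldots,u_n). $$

Suppose that $c\in C(u)$ and $c_1<u_1$. We claim that $c\in C(u^+)$. Let $q$ be
the largest index with $u_q=u_2$. Then $\sigma_N(u^+)$ equals $\sigma_N(u)-1$
for $N<q$, and it equals $\sigma_N(u)$ for $N\geq q$. So we must exclude an
equality $\lambda_c(a,N)=\sigma_N(u)$ with $N<q$. Take one with $N$ minimal.
We have $N\geq2$ because $c_1<u_1$. With $a'=\min(a,N-1)$, the definition of
$\lambda_c$ gives
$$ \lambda_c(a,N)-\lambda_c(a',N-1)\,=\,c_{a-1}+c_a\,=\,
\lambda_c(a,N+1)-\lambda_c(a,N). $$
The right side is at most $u_{N+1}=u_N$. Hence
$\lambda_c(a',N-1)\geq\sigma_{N-1}(u)$, which contradicts the minimality of $N$.

Suppose next that $c\in C(u)$ and $c_1=u_1$. We claim that
$c'=(c_2,\ldots,c_n)$ lies in $C(u^-)$. For $a\geq2$ we have
$$ \lambda_{c'}(a,N)\,=\,\lambda_c(a+1,N+1)-2u_1\,\leq\,
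\sigma_{N+1}(u)-2u_1\,=\,\sigma_N(u^-). $$
The inequality $\lambda_c(2,2)\leq u_1+u_2$ says that $c_2\leq u_2-u_1$.
Therefore we also have $\lambda_{c'}(1,N)=Nc_2\leq\sigma_N(u^-)$.

The first case does not occur when $u_1=0$. In any event, induction gives
$$ |C(u)|\,\leq\,\bigl(u_1(u_2+2)+(u_2-u_1+1)\bigr)\prod_{i\geq3}(u_i+1)
\,=\,\prod_{i\geq 1}(u_i+1). \qedhere $$
\end{proof}

\begin{proof}[Proof of Theorem \ref{lex}]
Fix $u$. If $d=n$ then the $\ell_i$ are linearly independent, so
$\bigoplus_r I^\perp_{(r,u)}$ has dimension $\prod_i(u_i+1)$. This is also its
number of leading monomials. By the two lemmas, their exponents fill $C(u)$.

Now let $d<n$, and let $(u,c)$ be a lattice point of $\Gamma_{d,n}$. Extend $c$
by zeros to a vector in $\N^n$. For $d<a\leq N$ we have
$$ \lambda_c(a,N)\,\leq\,(N-d-1)c_d+2(c_1+\cdots+c_d)\,\leq\,\lambda_c(d,N), $$
so $c\in C(u)$. By the case $d=n$, with the same $\theta_i$, some solution
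$g\in K[w_1,\ldots,w_n]$ has leading monomial $w^c$. The lexicographic order
forces $g\in K[w_1,\ldots,w_d]$. On this subring the operators for $n$ variables
agree with those for $d$ variables. Hence $x^uw^c\in\ini(R^G)$. The reverse
inclusion is Lemma \ref{ineq}.
\end{proof}

\begin{cor}\label{ehrhart}
The ring $R^G$ has a finite sagbi basis, and it degenerates flatly to the normal
toric algebra $K[\Gamma_{d,n}\cap\Z^{n+d}]$. In particular, $R^G$ is finitely
generated and Cohen-Macaulay, and
$$ \psi(r,u)\,\,=\,\,\#\bigl\{\,c\in\N^d\,:\,c_1+\cdots+c_d=r
\ \hbox{ and } (\ref{cone}) \hbox{ holds}\,\bigr\}. $$
\end{cor}

\begin{proof}
The cone is rational and polyhedral, so its semigroup algebra is finitely
generated, normal and Cohen-Macaulay. Now apply \cite[\S 2]{CHV}.
\end{proof}

Finite generation was first proved by Castravet and Tevelev \cite{CT}, who
also found the minimal generators. A formula for $\psi$ as an alternating sum
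is due to Laface, Postinghel and Santana S\'anchez \cite{LPS}.

\section{Trees and coordinates}

From now on $n=d+2\geq4$, and $K$ is the field of Puiseux series in $t$ over a
field of characteristic zero. The subspace $G$ is two-dimensional and
{\em generic}: all its Pl\"ucker coordinates $p_{ij}$ are nonzero. By
\cite{SpS}, the numbers $-\ord(p_{ij})$ are the distances between the leaves of
a unique metric tree $T_G$ with leaf set $[n]$. Its interior vertices have
valence at least three, its interior edges have positive length, and its pendant
edges have arbitrary rational length. Rescaling the coordinates of $K^n$
changes only the pendant lengths, and it does not change the ring (\ref{ring}).

We identify $K[w]$ with the ring of polynomials in $Y_1,\ldots,Y_n$ that are
invariant under translation by $G$, so that $\ell_i=\partial/\partial Y_i$.
A {\em coordinate system} is any basis $w_1,\ldots,w_d$ of the invariant linear
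forms. Given one, the order $\ord(f)$ of $f\in K[x,w]$ is the least order of a
coefficient of $f$, and $\ini(f)=(t^{-\ord(f)}f)|_{t=0}$.

By \cite{CT}, in the form of \cite[Theorem 7.1]{SX}, the ring $R^G$ is minimally
generated by a set $\mathcal{F}$ of elements $x_IQ_I$, one for each odd subset
$I\subseteq[n]$. Here $x_I=\prod_{i\in I}x_i$, and for $|I|=2k+1$ we have
\begin{equation}\label{gens}
Q_I\,\,=\sum_{B\subset I,\,|B|=k}\pm
\Bigl(\prod_{i<j\,\in B}p_{ij}\Bigr)
\Bigl(\prod_{i<j\,\in I\setminus B}p_{ij}\Bigr)\prod_{i\in B}Y_i .
\end{equation}
The {\em level} of a degree $(r,u)$ is $\rho=u_{[n]}-2r$. All generators have
level one, so a product of generators of level $\rho$ has exactly $\rho$ factors.

The set $\mathcal{F}$ is {\em moneric} if its initial forms are monomials; we
ignore nonzero scalar factors. It is a {\em sagbi basis} if these monomials
generate $\ini(R^G)$. Taking initial forms preserves dimensions. Hence a moneric
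$\mathcal{F}$ produces at most $\psi(r,u)$ distinct monomials in degree $(r,u)$,
and it is a sagbi basis if and only if this bound is always attained.

Sturmfels and Xu take initial forms in the variables $x_i$ and $y_i=x_iY_i$.
Their moneric subspaces are covered by our definition. Indeed, if $p_{ab}$ has
minimal order, then the forms $w_i=Q_{iab}/p_{ab}$, for $i\neq a,b$, equal
$\pm Y_i$ plus terms of positive order. They give the same initial forms.

For a trivalent tree $T$, let ${\bf I}_T$ be the phylogenetic ideal of
\cite{BW} and \cite[\S 7]{SX}, in variables $q_I$. It is the toric ideal of the
vectors that record, together with a homogenizing coordinate, which edges of
$T$ split the even set $I\triangle\{n\}$ into two odd parts. Lemma 7.7 and
Theorem 7.10 of \cite{SX} assert that every ${\bf I}_T$ is {\em realized}: it is
the ideal of relations on $\ini(\mathcal{F})$, in the variables $x_i,y_i$, for
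some moneric $G$. This holds for caterpillars by \cite[Example 7.6]{SX}.
It holds for no other tree.

\begin{prop}\label{cater}
If ${\bf I}_T$ is realized in the variables $x_i,y_i$, then $T$ is a caterpillar.
\end{prop}

\begin{proof}
Otherwise $T$ has a vertex whose three branches contain at least two leaves
each. Choose leaves $a,b,c$, one from each branch, named so that the generator
indexed by $\{a,b,c\}$ has initial monomial $y_ax_bx_c$. Let $a'$ be another
leaf in the branch of $a$. The binomial $q_{a'}q_{abc}-q_aq_{a'bc}$ lies in
${\bf I}_T$. But $y_a$ divides the image of its first term and not the image of
its second term.
\end{proof}

The applications in \cite[\S 7]{SX} remain valid. Flat degenerations to all
${\bf I}_T$ were constructed by Manon \cite{Man}, and Theorem \ref{pairs} will
obtain them from sagbi bases in other coordinates.

After rescaling and a change of basis, we may assume that
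$$ G\,=\,\hbox{rowspan}\begin{bmatrix}1&\cdots&1&0\\
\theta_1&\cdots&\theta_{n-1}&1\end{bmatrix}. $$
Put $V_i=Y_i-\theta_iY_n$ for $i<n$. The invariant linear forms are spanned by
the brackets $[ij]=V_j-V_i$. We also set $[in]=-[ni]=1$.

A {\em decoration} of a trivalent tree assigns weights in $\N$ to its edges so
that the three weights at each interior vertex have even sum and satisfy the
triangle inequalities. Its {\em height} is the maximum, over the interior
vertices, of half this sum. For a degree $(r,u)$ of level $\rho$ we write
$\bar u=(u_1,\ldots,u_{n-1},\rho-u_n)$. The next fact is
\cite[Corollary 7.12]{SX}. We recall a derivation that applies to every generic
$G$ and does not use realizations.

\begin{lem}\label{verlinde}
For every trivalent tree $T$, the number $\psi(r,u)$ counts the decorations of
$T$ with pendant weights $\bar u$ and height at most $\rho$.
\end{lem}

\begin{proof}
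Both numbers vanish unless $0\leq\bar u_i\leq\rho$ for all $i$, so assume this.
The polynomials of degree at most $u_i$ in $V_i$ form the irreducible
$\mathfrak{sl}_2$-module of highest weight $u_i$, with raising operator
$e_i=\partial/\partial V_i$. In the tensor product over $i<n$, the space
$I^\perp_{(r,u)}$ consists of the vectors of weight $\bar u_n$ annihilated by
$\sum e_i$ and by $(\sum\theta_ie_i)^{\rho-\bar u_n+1}$. This is the space of
conformal blocks of level $\rho$ and weights $\bar u$ at the points
$\theta_1,\ldots,\theta_{n-1},\infty$ \cite{FSV}. The factorization theorem and
the fusion rules for $\mathfrak{sl}_2$ give the stated dimension \cite{Bea,TUY}.
\end{proof}

Let $T'$ be any trivalent tree on $[n]$, rooted at the leaf $n$. Let $h(\nu)$ be
the number of edges between a vertex $\nu$ and the root. For each of the $d$
interior vertices $\nu$, choose leaves $i_\nu$ and $j_\nu$ in the two branches
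below $\nu$. For a small rational number $\epsilon>0$, the
{\em $T'$-coordinates} are
$$ w_\nu\,=\,t^{-\epsilon h(\nu)}\,[i_\nu j_\nu]. $$
For $i,j<n$, let $\nu(ij)$ be the highest vertex on the path from $i$ to $j$.
By induction from the leaves, $[ij]$ is the chosen bracket at $\nu(ij)$, up to
sign, plus an integer combination of the chosen brackets below $\nu(ij)$.
Hence the $w_\nu$ form a coordinate system, and
\begin{equation}\label{bracket}
\ini([ij])=\pm w_{\nu(ij)},\qquad
\ord([ij])=\frac{\epsilon}{2}\bigl(h(i)+h(j)-\delta'(i,j)\bigr),
\end{equation}
where $\delta'(i,j)$ counts the edges between $i$ and $j$ in $T'$. With the
convention $w_{\nu(in)}=1$, these formulas also hold for $j=n$.

For an even set $E\subseteq[n]$ and a trivalent tree $T$, let $M_T(E)$ be the
unique perfect matching of $E$ whose paths in $T$ are pairwise disjoint.
For odd $I$ we define the monomial
$$ m_I(T,T')\,\,=\,\,x_I\prod_{ij\in M_T(I\triangle\{n\})}w_{\nu(ij)} . $$
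If all vertices of $T_G$ have valence at most four, draw $T_G$ in the plane.
Each $4$-valent vertex can be resolved into an edge in two planar ways. We call
trivalent trees $T,T'$ {\em opposite resolutions} of $T_G$ if they arise by
making different choices at every $4$-valent vertex.

\begin{lem}\label{initial}
Suppose that {\rm (a)} $T_G=T$ is trivalent and $T'$ is any trivalent tree, or
{\rm (b)} $T,T'$ are opposite resolutions of $T_G$. For small $\epsilon$, we
have $\ini(x_IQ_I)=m_I(T,T')$ in $T'$-coordinates, for all odd $I$.
\end{lem}

The determinant in the following proof, and the passage to $M_T(E)$ in case
(a), come from Sturmfels and Velasco \cite[\S 5]{SV}.

\begin{proof}
Divide $E=I\triangle\{n\}$ into two sets $A,B$ of equal size, and put
$$ P\,=\,\det\bigl([ij]/p_{ij}\bigr)_{i\in A,\,j\in B}. $$
The entries with $i,j<n$ are $(Y_j-Y_i)/(\theta_j-\theta_i)-Y_n$, and the others
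are $1$. So $P$ is invariant, homogeneous of degree $(|I|-1)/2$, and of degree
at most one in each $Y_i$. It involves only the $Y_i$ with $i\in I$, because a
row or column of ones eliminates $Y_n$ when $n\in E$. Thus $x_IP$ has level one,
and $P$ is a scalar multiple of $Q_I$. It suffices to choose $A,B$ so that
$M_T(E)$ gives the unique term of least order in $P$.

By (\ref{bracket}), the term of a matching $M$ has order
$$ \hbox{constant}\,+\sum_{ij\in M}\bigl(-\ord(p_{ij})\bigr)
\,-\,\frac{\epsilon}{2}\sum_{ij\in M}\delta'(i,j). $$
The first sum is the total length of the paths of $M$ in $T_G$. The parity of
the number of paths through an edge depends only on $E$. So this sum is
smallest exactly when the paths are edge-disjoint in $T_G$, as they are for
$M_T(E)$. For small $\epsilon$, only such matchings matter. In case (a) there is
just one, and we let $A$ contain one end of each of its pairs.

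In case (b), let $A$ and $B$ alternate along $E$ in the cyclic order of the
drawing. The matching $M_T(E)$ has no crossings, so it matches $A$ with $B$.
Let $M$ be any edge-disjoint matching of $A$ with $B$. It is determined by the
way it pairs the edges at those vertices of $T_G$ that have four branches with
an odd number of elements of $E$. The path leaving such a branch starts in
whichever of $A,B$ has the majority there, and these majorities alternate
around the vertex. Hence $M$ pairs the four branches either as $T$ does or as
$T'$ does. In the first case it uses the new edge of $T'$ at that vertex twice,
and in the second case not at all. The number of paths on every other edge of
$T'$ is unaffected by this choice. So $M_T(E)$ is the unique maximizer of
$\sum\delta'(i,j)$ among these matchings.
\end{proof}

\section{Planar pairs of trees}

A pair $(T,T')$ of trivalent trees on $[n]$ is {\em planar} if the two trees
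can be drawn in a disc with the same cyclic order of leaves on the boundary.
After rooting at $n$, this says that they form a planar tanglegram \cite{CSW}.

A {\em diagram} is a multiset of {\em chords} $ij$, where $i\neq j$ in $[n]$.
Its {\em $T$-load} is the decoration of $T$ that counts the chords whose paths
use a given edge. The height of this decoration is the largest number of paths
through one interior vertex. We call it the {\em $T$-height} of the diagram.
Given a cyclic order, chords $ac$ and $bd$ {\em cross} if $a,b,c,d$ are distinct
and occur in this order. The following two lemmas are classical.

\begin{lem}\label{noncross}
If $T$ is drawn in a disc, then taking $T$-loads is a bijection from noncrossing
diagrams to decorations of $T$.
\end{lem}

\begin{proof}
We use induction, starting from a single edge. Choose two leaves $a,b$ at a
common vertex, and let $\alpha,\beta,\gamma$ be the weights of their pendant
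edges and of the third edge there. Deleting the chords $ab$ and merging $a$ with
$b$ gives a noncrossing diagram for a smaller tree. To reverse this, we must
give $(\alpha+\gamma-\beta)/2$ of the $\gamma$ chords at the merged leaf to $a$,
give the others to $b$, and add $(\alpha+\beta-\gamma)/2$ chords $ab$. Exactly
one resulting diagram is noncrossing.
\end{proof}

Root $T$ at $n$. The {\em top} of a chord is the interior vertex on its path
nearest to the root. List all chords so that the distance from the top to the
root weakly increases. For sets of chords, write $M\succ M'$ if the first chord
in $M\triangle M'$ belongs to $M$. Call a set of chords {\em disjoint} if their
paths in $T$ share no vertex. The disjoint sets are exactly the sets $M_T(E)$.

\begin{lem}\label{color}
A diagram of $T$-height at most $\rho$ is a sum of $\rho$ disjoint sets, possibly
empty, of which the first is the $\succ$-largest disjoint set in the diagram.
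\end{lem}

\begin{proof}
Go through the chords of the diagram in order, and give each one the smallest
color not used by an earlier chord that meets it. All these earlier chords pass
through its top, so there are at most $\rho-1$ of them, and $\rho$ colors
suffice. The first color class is chosen greedily, so it is $\succ$-largest.
\end{proof}

Let ${\bf J}_{T,T'}$ be the toric ideal of relations among the monomials
$m_I(T,T')$. To a product $q_{I_1}\cdots q_{I_\rho}$ of degree $(r,u)$ we attach
the diagram $\sum_k M_T(I_k\triangle\{n\})$. It has $\bar u_i$ chords at the leaf
$i$. In the image of this product, the exponent $c_\nu$ of $w_\nu$ counts the
chords $ij$ with $\nu(ij)=\nu$. The $T'$-load on the edge above $\nu$ is therefore
$$ \sum_{i\ {\rm below}\ \nu}u_i\,\,-\,\,
2\!\!\sum_{\mu\ {\rm at\ or\ below}\ \nu}\!\!c_\mu . $$
This system is triangular. Hence {\em two products of the same degree have the
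same image if and only if their diagrams have the same $T'$-load}.
In particular, ${\bf J}_{T,T}={\bf I}_T$.

\begin{prop}\label{planar}
If $(T,T')$ is planar, then the $m_I(T,T')$ produce at least $\psi(r,u)$ distinct
monomials in each degree $(r,u)$, and ${\bf J}_{T,T'}$ has a squarefree quadratic
initial ideal.
\end{prop}

\begin{proof}
Fix a common cyclic order. By Lemmas \ref{verlinde} and \ref{noncross} there are
$\psi(r,u)$ noncrossing diagrams with pendant weights $\bar u$ and $T$-height at
most $\rho$. By Lemma \ref{color}, each is the diagram of a product of degree
$(r,u)$. By Lemma \ref{noncross} for $T'$, their images are distinct.

For the second claim we combine uncrossing with greedy coloring. The latter is
used in the same way for stable set ideals by Ohsugi, Shibata and Tsuchiya
\cite{OST}. Index the variables $q_M$ by the disjoint sets $M$. Place the leaves
on a circle, and give $q_M$ the total Euclidean length of its chords as weight.
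Compare monomials by degree, then by weight, and then reverse
lexicographically, where $q_M<q_{M'}$ if $M\succ M'$. Let
$q_{M_1}\cdots q_{M_\rho}$ be a monomial with no quadratic divisor in
$\ini({\bf J}_{T,T'})$. We shall show that it is determined by its image.

First, its diagram is noncrossing. Suppose that $M_k+M_l$ contains crossing
chords $ac$ and $bd$, where necessarily $k\neq l$. In a tree drawn in the disc,
the loads of $\{ab,cd\}$ and of $\{ad,bc\}$ are both at most the load of
$\{ac,bd\}$, and one of them equals it. Replace $\{ac,bd\}$ by the pair with the
same $T'$-load. The new diagram is strictly shorter, and its $T$-height is at
most two. By Lemma \ref{color} it is the diagram of a quadratic monomial. Thus
$q_{M_k}q_{M_l}\in\ini({\bf J}_{T,T'})$, a contradiction. By
Lemma \ref{noncross}, the image now determines the diagram.

Second, let $M_1$ be the $\succ$-largest of the $M_k$, and let $M$ be the
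$\succ$-largest disjoint set in the diagram. Suppose that $M\neq M_1$. The first
chord of $M\triangle M_1$ lies in $M$, and hence in some $M_l$ with $l\neq1$.
Together with the earlier chords of $M_1$ it forms a disjoint set that is
$\succ M_1$. So Lemma \ref{color} rewrites $M_1+M_l$ as $M'+M''$ with
$M'\succ M_1$. The monomials $q_{M_1}q_{M_l}$ and $q_{M'}q_{M''}$ have the same
image and the same weight, and the first is larger. This contradiction shows
that $M_1=M$. Removing $M_1$ and repeating determines all the factors.

It follows that $\ini({\bf J}_{T,T'})$ is generated by quadrics. They are
squarefree, because $q_I^2$ is the only monomial of its degree.
\end{proof}

We write $(ab)\,s\,(cd)$ for the tree on five leaves with cherries $\{a,b\}$ and
$\{c,d\}$.

\begin{thm}\label{pairs}
Let $G$ be any generic subspace whose tree $T$ is trivalent, and let $T'$ be any
trivalent tree. In $T'$-coordinates, $\mathcal{F}$ is moneric with toric ideal
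${\bf J}_{T,T'}$. It is a sagbi basis if and only if $(T,T')$ is planar. In that
case ${\bf J}_{T,T'}$ has a squarefree quadratic initial ideal. The choice $T'=T$
gives the phylogenetic ideal ${\bf I}_T$.
\end{thm}

\begin{proof}
By Lemma \ref{initial} and Proposition \ref{planar}, it remains to treat a
non-planar pair. Czabarka, Sz\'ekely and Wagner \cite{CSW} proved that every
non-planar tanglegram of rooted binary trees induces a non-planar tanglegram on
four of its leaves. Adding the root, we find five leaves on which $T$ and $T'$
have no common cyclic order. A cyclic order fits a five-leaf tree exactly when
both cherries consist of neighbors. The cherries of our two trees form a union
of two matchings, and this extends to a $5$-cycle unless it is a $4$-cycle.
So the induced trees are $(ab)\,s\,(cd)$ for $T$ and $(ac)\,s\,(bd)$ for $T'$.

Consider the degree of level two in which $\bar u_s=2$,
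$\bar u_a=\bar u_b=\bar u_c=\bar u_d=1$, and all other $\bar u_i$ vanish. It
contains four products of generators, given by the even sets $\{s,i\}$ and
$\{s,a,b,c,d\}\setminus\{i\}$ for $i\in\{a,b,c,d\}$. Their diagrams are
$\{sa,sb,cd\}$ and $\{sc,sd,ab\}$. These have the same $T'$-load, so only one
monomial arises. They have different $T$-loads, so $\psi\geq2$ by
Lemma \ref{verlinde}. Hence $\mathcal{F}$ is not a sagbi basis.
\end{proof}

The relations among the variables $q_M$ with $|M|=1$ determine the quartets of
$T'$. So the number of distinct toric ideals obtained from a single $G$ is at
least the Catalan number $\frac{1}{d+1}\binom{2d}{d}$. We next return to the
variables $x_i,y_i$.

\begin{cor}\label{rescale}
Every generic $G$ with a trivalent tree becomes a sagbi subspace in the sense of
\cite{SX} after the coordinates of $K^n$ are rescaled by suitable powers of $t$.
The resulting toric ideal has a squarefree quadratic initial ideal.
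\end{cor}

\begin{proof}
Number the leaves in the cyclic order of a drawing of $T_G$. Let $T'$ be the
caterpillar with leaves $n,1,2,\ldots,n-1$ in this order, so $(T_G,T')$ is planar.
As $T'$-coordinates we may take $w_i=t^{-\epsilon i}[i,i+1]$ for $i\leq d$.
Substitute $Y_i=t^{\epsilon i}\tilde Y_i$ for $i<n$, and $Y_n=t^N\tilde Y_n$ with
$N\gg0$. Then $w_i$ equals $-\tilde Y_i$ plus terms of positive order. So initial
forms in the $\tilde Y_i$ agree with those in the $w_i$, up to signs.
\end{proof}

If $G$ is defined over $\Q(t)$, then replacing $t$ by a power of $t$ brings the
rescaled subspace back to $\Q(t)$.

\begin{example}
Let $n=5$ and $T'=(15)\,2\,(34)$. The rescaling above can be applied whatever
the tree $T$ is. Up to relabeling, the trees
$$ \begin{matrix}
(12)\,5\,(34), & (13)\,4\,(25), & (13)\,5\,(24), & (14)\,5\,(23),\\
(12)\,3\,(45), & (15)\,2\,(34), & (13)\,2\,(45) &
\end{matrix} $$
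give the moneric Types $1,\ldots,7$ that were found by computer in
\cite[Theorem 4.1]{SX}. Only the last tree forms a non-planar pair with $T'$.
This explains why Type 7 is the only type that is not sagbi. \qed
\end{example}

\section{The valence criterion}

We now drop the assumption that $T_G$ is trivalent, and we allow all coordinate
systems.

\begin{thm}\label{valence}
For a generic two-dimensional subspace $G\subset K^n$, the following are
equivalent:
\begin{enumerate}
\item The minimal generators of $R^G$ are a sagbi basis in some coordinate system.
\item They are a sagbi basis in some coordinate system for which the toric ideal
has a squarefree quadratic initial ideal.
\item Every vertex of $T_G$ has valence at most four.
\end{enumerate}
\end{thm}

\begin{proof}
Opposite resolutions form a planar pair. So (3) implies (2), by
Lemma \ref{initial}(b) and Proposition \ref{planar}. Clearly (2) implies (1).

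Assume that (1) holds and (3) fails. Choose five leaves in different branches at
one vertex, and call them $1,\ldots,5$. After rescaling, the ten $p_{ij}$ with
$i<j\leq5$ have order zero. So do the coefficients in (\ref{gens}) for
$I\subseteq[5]$.

Let $J\subset[5]$ have four elements. Any three of the four linear forms
$Q_{J\setminus i}$ satisfy a linear relation whose coefficients are Pl\"ucker
coordinates up to sign, such as $p_{14}Q_{234}-p_{24}Q_{134}+p_{34}Q_{124}=0$.
Hence at least three of the four attain the least order. The same relations show
that all forms of least order have the same initial monomial. These four forms
span a two-dimensional space, and they give all products of generators in
their degree. The sagbi property thus implies:
\begin{quote}
$(*)$ Three of the forms $Q_{J\setminus i}$ have the same order, and the fourth
has strictly larger order.
\end{quote}

Relabel so that $Q_{345}$ has the largest order, $\mu_3$, among the ten linear
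forms. By $(*)$, the forms $Q_{1jk}$ with $j,k\in\{3,4,5\}$ have a common order
$\mu_1<\mu_3$, and the forms $Q_{2jk}$ have a common order $\mu_2<\mu_3$.
Suppose that $\mu_1=\mu_2$. Then $(*)$ for $J=\{1,2,j,k\}$ says that exactly one
of $Q_{12j}$ and $Q_{12k}$ has order larger than $\mu_1$. This cannot hold for
all three pairs $j,k$. So we may assume $\mu_1<\mu_2<\mu_3$.

An invariant polynomial in $Y_1,\ldots,Y_5$ is unchanged if we replace $Y_4$ and
$Y_5$ by zero, and $Y_i$ by $Q_{i45}/p_{45}$ for $i\leq 3$, with the sign chosen
so that $Y_i$ has coefficient one. Applying this to (\ref{gens}), we find for
$\{j,k,l\}=\{3,4,5\}$ that, up to scalars,
$$ \ini(Q_{12j})=\ini(Q_{145}),\qquad \ini(Q_{2kl})=\ini(Q_{245}), $$
$$ \ini(Q_{12345})=\ini(Q_{145})\cdot\ini(Q_{245}). $$
In the degree with $r=2$ and $u=(1,2,1,1,1,0,\ldots,0)$, the products of
generators are $x^uQ_{12345}$ and the three elements $x^uQ_{12j}Q_{2kl}$. They
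all have the same initial monomial. But $Q_{123}Q_{245}$ and $Q_{124}Q_{235}$
are linearly independent, so $\psi(r,u)\geq2$. This contradicts (1).
\end{proof}

\begin{cor}
For $n=d+2\geq5$, there is no term order, in any linear coordinates, for which
the minimal generators of $R^G$ are a sagbi basis in the classical sense.
\end{cor}

\begin{proof}
Regard the field of definition of $G$ as the field of constants of a new Puiseux
field. Then $T_G$ has a single interior vertex, of valence $n$. Represent the
term order on $\mathcal{F}$ by a weight vector, and rescale the coordinates by
the corresponding powers of $t$. The initial monomials do not change, so
Theorem \ref{valence} applies.
\end{proof}

Thus the additional generators in Corollary \ref{ehrhart} cannot be avoided.
Theorem \ref{valence} decides which configurations admit sagbi coordinates, but
it does not list all such coordinates. Theorem \ref{pairs} decides the sagbi
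property only when $\epsilon$ is small compared to the edge lengths of $T_G$.
We have not been able to remove this restriction.

\begin{problem}
For $n=d+2\geq6$, determine all coordinate systems in which the minimal
generators are a sagbi basis. Is it enough to test the degrees of level two with
$\psi=2$, as it is in Theorem \ref{pairs}?
\end{problem}

\end{document}
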